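\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Orb}{\mathcal O}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Dynamical cubes and product extensions]{A short proof of the cube criterion for product extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donoso and Sun used dynamical cubes to characterize the minimal $\Z^2$-systems that are factors of product systems. We give a short, self-contained proof of their theorem, which needs neither magic extensions nor enveloping semigroups. One iterated limit of cubes shows that the powers of the first transformation are equicontinuous on each orbit closure of the second. The Arzel\`a--Ascoli theorem then supplies the product extension. The same argument identifies the largest factor with a product extension, with no assumption of distality.
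\end{abstract}

\maketitle

\section{Introduction}

Cubes entered ergodic theory through the work of Host and Kra \cite{HK} on multiple ergodic averages. Host, Kra and Maass \cite{HKM} carried them over to topological dynamics, where they recognize inverse limits of minimal nilsystems: these are the minimal systems in which, in a suitable dimension, one vertex of a cube is determined by the others. Shao and Ye \cite{SY} then obtained the maximal nilfactors of an arbitrary minimal system from its cubes.

For several commuting transformations, Host \cite{H} considered cubes in which each direction has its own transformation, and used them to construct what he called magic extensions. Donoso and Sun \cite{DS} developed topological versions of both notions for two commuting homeomorphisms. They found that in this setting cubes recognize the factors of product systems. The purpose of this note is to give an elementary proof of that result.

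\subsection{The criterion for product extensions}

Let $S$ and $T$ be commuting homeomorphisms of a nonempty compact metric space $X$. We call $(X,S,T)$ a \emph{system}. It \emph{has a product extension} if it is a factor of a \emph{product system} $(Y\times W,\sigma\times\id,\id\times\tau)$. Explicitly, this means that there are homeomorphisms $\sigma$ and $\tau$ of compact metric spaces $Y$ and $W$, and a continuous surjection $\pi\colon Y\times W\to X$, such that
\begin{equation}\label{eq:factor}
\pi(\sigma y,w)=S\pi(y,w)\quad\text{and}\quad \pi(y,\tau w)=T\pi(y,w)
\end{equation}
for all $y\in Y$ and $w\in W$. A \emph{cube} is an element of
\[
\Q_{S,T}(X)=\overline{\{(x,S^nx,T^mx,S^nT^mx)\colon x\in X,\ n,m\in\Z\}}\subseteq X^4.
\]

\begin{thm}\label{main}
For a minimal system $(X,S,T)$, the conditions below are equivalent.
\begin{enumerate}
\item $(X,S,T)$ has a product extension.
\item Two cubes that agree in three of the four positions are equal.
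\item Every cube of the form $(x,y,a,a)$ has $x=y$.
\item Every cube of the form $(x,b,y,b)$ has $x=y$.
\item Whenever $(x,y,a,a)$ and $(x,b,y,b)$ are both cubes, $x=y$.
\item Every cube of the form $(x,y,y,y)$ has $x=y$.
\end{enumerate}
\end{thm}

The equivalence of (1)--(5) is the theorem of Donoso and Sun \cite[Theorem 1.1]{DS}. We have added the formally weaker condition (6), because it is all that our argument uses. Cubes of this form are familiar from the case $S=T$ \cite{HKM,SY} and from the distal case \cite[Section 5.1]{DS}.

The difficulty of the theorem lies in producing the extension. To derive (1) from (5), Donoso and Sun first construct a magic extension over a generic point, whose existence comes from a result of Glasner, and show that this extension satisfies (3). To derive (1) from (3), they lift minimal idempotents between enveloping semigroups to prove that a space of cubes with a fixed vertex is minimal. They then use the magic property again to show that this space is a product. We know of no other proof of the full theorem. The generalization to $d$ transformations by Cabezas, Donoso and Maass \cite{CDM} assumes distality.

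We replace all of these steps by the following two. Let $W$ be the closure of any one $T$-orbit. First, the iterated limit \eqref{eq:limit} shows that under (6) the maps $S^n\colon W\to X$ are equicontinuous. Second, their uniform closure $Y$ is therefore compact, and evaluation $Y\times W\to X$ is the required factor map. The only results quoted in the whole proof are the Arzel\`a--Ascoli theorem and the existence of minimal subsystems.

Several ingredients have precedents. A relative form of equicontinuity appears in \cite[Section 3.5]{DS}, where its equivalence with (1) is deduced from the theorem; here equicontinuity is used to prove the theorem. For $S=T$, the link between equicontinuity and regional proximality goes back to Ellis and Gottschalk \cite{EG}. The comparison of a diagonal limit with an iterated limit is in the spirit of Bochner's criterion for almost periodicity \cite{B}, and $Y$ is an analogue of the hull of an almost periodic function. Finally, our proof of $(1)\Rightarrow(2)$ is a rearrangement of the one in \cite{DS}, and the immediate steps from (2) to (5) are the same as there. What is new is the proof of $(6)\Rightarrow(1)$.

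\subsection{Organization of the paper}

Section 2 fixes notation and states the two classical facts. Section 3 contains the complete proof of Theorem \ref{main}. Section 4, on which that proof does not depend, records some further consequences of the method.

\section{Notation}

All metrics are denoted by $d$. We write $\Orb_T(x)$ for the closure of $\{T^mx\colon m\in\Z\}$, and define $\Orb_S(x)$ likewise. The system $(X,S,T)$ is \emph{minimal} if $\{S^nT^mx\colon n,m\in\Z\}$ is dense for each $x\in X$, or equivalently if $X$ is its only nonempty closed invariant subset. Minimality of a single homeomorphism is defined in the same way. By Zorn's lemma, every homeomorphism of a nonempty compact metric space has a minimal subsystem. A \emph{factor map} between systems is a continuous surjection that intertwines the first transformations and also the second ones.

For compact metric spaces $W$ and $X$, let $C(W,X)$ be the space of continuous maps $W\to X$ with the uniform metric. A family $\mathcal F\subseteq C(W,X)$ is \emph{equicontinuous} if
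\[
\sup_{f\in\mathcal F}d\bigl(f(w_k),f(w)\bigr)\to0\qquad\text{whenever } w_k\to w \text{ in } W.
\]
The Arzel\`a--Ascoli theorem \cite[Theorem 47.1]{M} states that such a family has compact closure in $C(W,X)$.

\section{Cube structures and product extensions}

\subsection{Basic properties of cubes}

\begin{lem}\label{basic}
Let $(X,S,T)$ be a system.
\begin{enumerate}
\item[(a)] If $(x_0,x_1,x_2,x_3)$ is a cube, then so are
\[
(x_1,x_0,x_3,x_2),\quad (x_2,x_3,x_0,x_1),\quad (x_0,x_0,x_2,x_2),\quad (x_0,x_1,x_0,x_1).
\]
\item[(b)] If $x\in X$, $v,w\in\Orb_T(x)$ and $n,n'\in\Z$, then $(S^nv,S^{n'}v,S^nw,S^{n'}w)$ is a cube.
\end{enumerate}
\end{lem}

\begin{proof}
Put $q(x,n,m)=(x,S^nx,T^mx,S^nT^mx)$. For the cube $q(x,n,m)$, the four points in (a) are $q(S^nx,-n,m)$, $q(T^mx,n,-m)$, $q(x,0,m)$ and $q(x,n,0)$. For $v=T^mx$ and $w=T^{m'}x$, the point in (b) is $q(S^nT^mx,n'-n,m'-m)$. The general cases follow by taking limits.
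\end{proof}

\subsection{Equicontinuity on an orbit closure}

The next lemma is the main step.

\begin{lem}\label{key}
Let $(X,S,T)$ be a system satisfying condition (6), let $x\in X$, and let $W=\Orb_T(x)$. Then the family $\{S^n|_W\colon n\in\Z\}\subseteq C(W,X)$ is equicontinuous.
\end{lem}

\begin{proof}
Otherwise there are points $w_k\to w$ in $W$ and integers $n_k$ such that $d(S^{n_k}w_k,S^{n_k}w)$ does not tend to $0$. After passing to a subsequence,
\[
S^{n_k}w_k\to a,\qquad S^{n_k}w\to b,\qquad a\neq b.
\]
By Lemma \ref{basic}(b), the first quadruple below is a cube for all $i$ and $k$. Let $k\to\infty$ with $i$ fixed, using the continuity of $S^{n_i}$, and then let $i\to\infty$:
\begin{equation}\label{eq:limit}
\begin{aligned}
(S^{n_k}w_k,\,S^{n_i}w_k,\,S^{n_k}w,\,S^{n_i}w)
&\xrightarrow[k\to\infty]{}(a,\,S^{n_i}w,\,b,\,S^{n_i}w)\\
&\xrightarrow[i\to\infty]{}(a,b,b,b).
\end{aligned}
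\end{equation}
Since $\Q_{S,T}(X)$ is closed, $(a,b,b,b)$ is a cube. This contradicts (6).
\end{proof}

\subsection{Cubes in a factor of a product}

For the opposite direction, we compute the last vertex of a cube from the other three.

\begin{lem}\label{complete}
Let $(X,S,T)$ be a minimal system with a product extension, and let $(x_0,x_1,x_2,x_3)$ be a cube. Then there is a sequence of integers $(m_k)$ with $T^{m_k}x_0\to x_2$, and every such sequence satisfies $T^{m_k}x_1\to x_3$.
\end{lem}

\begin{proof}
Let $\pi\colon Y\times W\to X$ be as in \eqref{eq:factor}. Replace $(Y,\sigma)$ and $(W,\tau)$ by minimal subsystems. The map $\pi$ remains onto, because its image is nonempty, closed and invariant. There are $y_0,y_1\in Y$ and $w_0,w_1\in W$ with
\[
(x_0,x_1,x_2,x_3)=\bigl(\pi(y_0,w_0),\pi(y_1,w_0),\pi(y_0,w_1),\pi(y_1,w_1)\bigr),
\]
since the quadruples of this form make up a compact set that contains every $(x,S^nx,T^mx,S^nT^mx)$. As $W$ is minimal, $\tau^{m_k}w_0\to w_1$ for some sequence $(m_k)$, and then $T^{m_k}x_0\to x_2$.

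Now let $(m_k)$ be any sequence with $T^{m_k}x_0\to x_2$, and let $w$ be any subsequential limit of $\tau^{m_k}w_0$. Then $\pi(y_0,w)=x_2=\pi(y_0,w_1)$. Thus the closed $\sigma$-invariant set $\{y\in Y\colon \pi(y,w)=\pi(y,w_1)\}$ is nonempty, so it is all of $Y$. In particular $\pi(y_1,w)=x_3$. Since this holds for every such $w$ and $W$ is compact, $T^{m_k}x_1=\pi(y_1,\tau^{m_k}w_0)\to x_3$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
$(1)\Rightarrow(2)$. By Lemma \ref{complete}, the first three vertices of a cube determine the last. The first two operations in Lemma \ref{basic}(a), together with their composition, move each of the other positions to the last one. Hence any three vertices determine the fourth.

\smallskip
$(2)\Rightarrow(3)$ and $(2)\Rightarrow(4)$. If $(x,y,a,a)$ is a cube, then so is $(x,x,a,a)$ by Lemma \ref{basic}(a). Likewise, if $(x,b,y,b)$ is a cube, then so is $(x,b,x,b)$. In both cases (2) gives $x=y$.

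\smallskip
Each of (3) and (4) trivially implies (5), and (5) implies (6) on taking $a=b=y$.

\smallskip
$(6)\Rightarrow(1)$. Fix $x\in X$, and put $W=\Orb_T(x)$ and $\tau=T|_W$. Let $Y$ be the closure of $\{S^n|_W\colon n\in\Z\}$ in $C(W,X)$. By Lemma \ref{key} and the Arzel\`a--Ascoli theorem, $Y$ is a compact metric space. Since $S$ and $S^{-1}$ are uniformly continuous, $f\mapsto S\circ f$ is a homeomorphism of $C(W,X)$. It permutes the maps $S^n|_W$, so it restricts to a homeomorphism $\sigma$ of $Y$. Consider the continuous map
\[
\pi\colon Y\times W\to X,\qquad \pi(f,w)=f(w).
\]
The first identity in \eqref{eq:factor} is the definition of $\sigma$. The second says that $f(Tw)=Tf(w)$, which holds for $f=S^n|_W$ and hence for every $f\in Y$. Finally, the image of $\pi$ is compact and contains all the points $\pi(S^n|_W,T^mx)=S^nT^mx$. These are dense in $X$, so $\pi$ is onto.
\end{proof}

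\section{Further consequences}

\subsection{An explicit form of the extension}

The function space $Y$ is a copy of an orbit closure in $X$. Thus the proof also recovers the explicit extension found in \cite[Section 3.4]{DS}.

\begin{prop}
Let $(X,S,T)$ be a minimal system with a product extension, and let $x\in X$. Then $(\Orb_S(x)\times\Orb_T(x),S\times\id,\id\times T)$ is minimal, and it has a factor map onto $X$ that sends $(S^nx,T^mx)$ to $S^nT^mx$.
\end{prop}

\begin{proof}
Take $Y$, $W$ and $\pi$ from the proof of $(6)\Rightarrow(1)$. The map $f\mapsto f(x)$ is a continuous surjection $Y\to\Orb_S(x)$ that intertwines $\sigma$ and $S$. It is injective, because $f(x)$ determines the values $f(T^mx)=T^mf(x)$ of $f$ on a dense subset of $W$. Under this identification, $\pi$ is the required factor map.

As in Lemma \ref{complete}, there is also a factor map $\pi'\colon Y'\times W'\to X$ with $Y'$ and $W'$ minimal. Write $x=\pi'(y,w)$. Then $\Orb_S(x)=\pi'(Y'\times\{w\})$ is $S$-minimal and $\Orb_T(x)=\pi'(\{y\}\times W')$ is $T$-minimal. Every orbit of their product system is therefore a product of two dense sets.
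\end{proof}

\subsection{The maximal factor with a product extension}

Following \cite{DS}, let $\mathcal R_{S,T}(X)$ be the set of pairs $(x,y)$ such that $(x,y,a,a)$ and $(x,b,y,b)$ are cubes for some $a,b\in X$. For minimal distal systems, it is shown in \cite[Section 5.1]{DS} that this is an equivalence relation and that its quotient is the maximal factor with a product extension. The second assertion holds for all minimal systems once one passes to the generated relation.

\begin{prop}
Let $\phi\colon (X,S,T)\to(Z,S,T)$ be a factor map of minimal systems. Then $Z$ has a product extension if and only if $\phi(a)=\phi(b)$ for all $(a,b)\in\mathcal R_{S,T}(X)$. Consequently, the maximal factor of $X$ with a product extension is the quotient of $X$ by the smallest closed invariant equivalence relation containing $\mathcal R_{S,T}(X)$.
\end{prop}

\begin{proof}
Since $\phi$ sends cubes to cubes, necessity follows from $(1)\Rightarrow(5)$ for $Z$.

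For sufficiency, fix $x\in X$ and put $W=\Orb_T(x)$. Suppose that the maps $\phi\circ S^n|_W$ are not equicontinuous. Then there are $w_k\to w$ in $W$ and integers $n_k$ with $S^{n_k}w_k\to a$, $S^{n_k}w\to b$ and $\phi(a)\neq\phi(b)$. By \eqref{eq:limit}, $(a,b,b,b)$ is a cube, so $(a,b)\in\mathcal R_{S,T}(X)$, a contradiction. Hence these maps have compact closure $Y$ in $C(W,Z)$. As in the proof of $(6)\Rightarrow(1)$, evaluation $Y\times W\to Z$ satisfies \eqref{eq:factor} with $\sigma f=S\circ f$ and $\tau=T|_W$. It is onto because its image is compact and contains the orbit of $\phi(x)$.

The last assertion follows because the factors of $X$ correspond to its closed invariant equivalence relations.
\end{proof}

\begin{rem}
The proof of $(6)\Rightarrow(1)$ uses only that some point has a dense orbit. The converse fails under this weaker assumption. Indeed, let $X=\Z^2\cup\{\infty\}$ be the one-point compactification, with $S$ and $T$ the unit translations. It is a factor of the product system $(\Z\cup\{\infty\})^2$, through the map that sends every point with an infinite coordinate to $\infty$. However, for $x=(0,0)$ the cubes $(x,S^nx,T^nx,S^nT^nx)$ converge to $(x,\infty,\infty,\infty)$.
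\end{rem}

\end{document}
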